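# Blackburn's conjecture for the finite simple groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let σ(S) be the least number of proper subgroups covering a finite simple group S, and let ω(S) be the largest size of a subset any two distinct elements of which generate S. Blackburn conjectured that σ(S)/ω(S) → 1 as |S| → ∞. We prove this for all simple groups of Lie type, with no restriction on the rank or the field, and we determine both invariants asymptotically.

## 1. Introduction

A proper subgroup contains at most one element of a pairwise generating set, so ω(S) ≤ σ(S). Blackburn's conjecture [Bl], as stated in [FGG], is that this inequality is asymptotically sharp for nonabelian finite simple groups.

**Previous results.** Liebeck and Shalev [LS] bounded ω(S) below by a constant times the least index of a proper subgroup. Following Blackburn and Stringer [Bl, St], Fumagalli, Garonzi and Gheri [FGG] proved the conjecture for alternating groups of composite degree. Britnell, Evseev, Guralnick, Holmes and Maróti [BEGHM] obtained exact results for linear groups of dimension at least 12. For linear, Suzuki and small Ree groups see also [BFS, LM]; no novelty is claimed for these three families. Epstein [E] proved that σ(PSU₃(q)) ∼ q⁶/3, but did not consider ω. To my knowledge, the conjecture was open for the unitary, symplectic and orthogonal families and for the other exceptional families.

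**Theorem 1.** *As S ranges over the finite simple groups of Lie type and |S| → ∞,*
$$\omega(S)\sim\sigma(S)\sim\Lambda(S),$$
*where Λ is given in Tables 1 and 2.*

For a classical group, let V be the natural module, n its dimension, and I the full isometry group (GL, GU, Sp or O). For 1 ≤ d ≤ n/2, let $s_d$ be the number of unordered decompositions $V=U\perp U^\perp$ with dim U = d. In the orthogonal case we require U to have minus type. Sums of the $s_d$ are restricted to this range of d. Write $r_0$ for the least prime divisor of n, and put $GL^+=GL$ and $GL^-=GU$.

**Table 1.**

| Row | S | Conditions | Λ |
|---|---|---|---|
| 1 | $PSL^\pm_n(q)$ | n odd if unitary | $\lvert I\rvert/(r_0\lvert GL^\pm_{n/r_0}(q^{r_0})\rvert)$ |
| 2 | $PSU_n(q)$ | n ≥ 4 even | $\sum_{d\text{ odd}}s_d$ |
| 3 | $Sp_{2m}(q)$ | q even, m ≥ 2 | $q^{2m}$ |
| 4 | $PSp_{2m}(q)$ | q odd, m even | $\lvert I\rvert/(2\lvert Sp_m(q^2)\rvert)+\sum_{a\text{ odd}}s_{2a}$ |
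| 5 | $PSp_6(q)$ | q odd | $\lvert I\rvert/(3\lvert Sp_2(q^3)\rvert)$ |
| 6 | $PSp_{2m}(q)$ with q odd, or $P\Omega^-_{2m}(q)$ | m ≥ 5 odd | $\lvert I\rvert/(2\lvert GU_m(q)\rvert)$ |
| 7 | $P\Omega^-_{2m}(q)$ | m ≥ 4 even | $\lvert I\rvert/(2\lvert O^-_m(q^2)\rvert)$ |
| 8 | $P\Omega^+_{2m}(q)$ | m ≥ 5 odd | $\sum_a s_{2a}$ |
| 9 | $P\Omega^+_{2m}(q)$ | m ≡ 2 mod 4, m ≥ 6 | $\sum_{a\text{ even}}s_{2a}$ |
| 10 | $P\Omega^+_{2m}(q)$ | m ≡ 0 mod 4 | $\lvert I\rvert/(4\lvert O^+_m(q^2)\rvert)$ |
| 11 | $\Omega_{2m+1}(q)$ | q odd, m ≥ 3 | $(q^{2m+1}-1)/(q-1)$ |

**Table 2.** For Suzuki and Ree groups, q is an odd power of 2 or 3.

| Type | ${}^2B_2$ | ${}^2G_2$ | ${}^2F_4$ | ${}^3D_4$ | $G_2$ | $F_4$ | $E_6,{}^2E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| Λ | $q^4/2$ | $q^6/3$ | $q^{24}/6$ | $q^{24}/4$ | $q^6$ | $q^{24}/3$ | $q^{54}/3$ | $q^{70}/2$ | $q^{240}/15$ |

**Corollary 2.** *Blackburn's conjecture holds for the class of all nonabelian finite simple groups other than the groups $A_p$ with p a prime of the form $(q^d-1)/(q-1)$, q a prime power.*

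*Proof.* By Theorem 1, [FGG] and the classification, it suffices to consider $A_p$ for primes p > 23 not of this form. Here the argument is known (cf. [M]). By the classification of transitive groups of prime degree, the only maximal subgroup containing a p-cycle is the normaliser of the group it generates. All other elements are intransitive. Hence $(p-2)!\le\omega\le\sigma\le(p-2)!+2^p$. ∎

I do not settle the excluded alternating groups. It is not known whether there are infinitely many of them.

**Method.** The starting point is Epstein's argument for PSU₃(q). He sorts elements by the geometric objects they fix, shows that certain torus elements force one dominant family of stabilisers, and covers the remaining elements cheaply. We carry this out in every type and show that the dominant family also controls ω.

Epstein treats elements fixing several objects, the vertices of a self-polar triangle, as a hitting-set problem. We need the dual matching problem, because in several families each critical element has two or three overgroups of comparable index. The use of random choices to find pairwise generating sets goes back to [Bl].

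**Conventions.** By passing to subsequences, we may fix a row or column of the tables and assume one of two regimes:

* **(A)** the root system is fixed and q → ∞;
* **(B)** S is classical and n → ∞, with q arbitrary.

A family is *negligible* if it has o(Λ) members. The characteristic is p, and ≍ denotes equality up to bounded factors.

## 2. A packing lemma

We use the Pippenger–Spencer theorem [PS] in the following form, a special case of [K]. Fix k and η > 0, and let D be sufficiently large. Suppose a k-uniform hypergraph has maximum degree at most D and any two of its edges share at most one vertex. Then its edges can be partitioned into at most (1+η)D matchings.

Consider a sequence of noncyclic groups G, each with a random element x. Suppose x carries a set e(x) of one, two or three *labels*. Call a pair x, y **bad** if either |e(x) ∩ e(y)| ≥ 2, or e(x) ∩ e(y) = ∅ and ⟨x,y⟩ ≠ G.

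**Lemma 3.** *Suppose that Λ → ∞ and that*

* **(P1)** *each label belongs to e(x) with probability at most (1+o(1))/Λ, uniformly;*
* **(P2)** *two independent copies of x form a bad pair with probability o(1/Λ).*

*Then ω(G) ≥ (1−o(1))Λ.*

*Proof.* Fix ε > 0 and then a large constant Δ. Take ⌈ΔΛ⌉ independent samples. The expected number of bad pairs is o(Λ).

Given one sample and one of its labels, the number of other samples with that label is binomial with mean at most Δ+o(1). By Chebyshev's inequality, the probability that a given sample has a label occurring more than (1+ε)Δ times is O(1/(ε²Δ)).

Delete all such samples and all samples in bad pairs. For some outcome, at least (1−ε)ΔΛ samples remain. Pad their label sets to size four with new private labels. The resulting hypergraph splits into at most (1+2ε)Δ matchings, so one matching has at least (1−ε)Λ/(1+2ε) edges. Its samples have disjoint label sets and contain no bad pair. They therefore generate G pairwise. ∎

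We repeatedly use the following observation. Suppose the distribution of x is invariant under a group, and at most t objects are attached equivariantly to x, each in an orbit of size at least L. Then a given object is attached to x with probability at most t/L. Hence, for independent x and y,
$$\Pr(x\text{ and }y\text{ share such an object})\le t^2/L.\tag{1}$$

## 3. Generic elements in bounded rank

In regime (A), write $S=(X^F)'$, where X is a simple adjoint algebraic group of rank l and F is a Steinberg endomorphism. Let W be the Weyl group. On the character lattice of an F-stable maximal torus, F acts as $q_F\phi$, where φ is a Euclidean isometry of finite order. Here $q_F=q$, except that $q_F=\sqrt q$ for Suzuki and Ree groups. For standard facts on tori and semisimple classes see [C2, Chapter 3].

We use the following theorem of Larsen and Pink [LP, Theorems 0.5 and 0.6]. There is a representation ρ of X, with weights in a finite set depending only on the root system, with this property. If Γ < X is finite and every Γ-invariant subspace of ρ is X-invariant, then $(X^{F'})'\le\Gamma\le X^{F'}$ for some Steinberg endomorphism F′.

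Fix R larger than the norms of all roots and all differences of weights of ρ. In classical types, include the differences of weights of the natural module. Fix a small η > 0. Call a semisimple element x ∈ S, lying in a maximal torus T, **generic** if:

1. χ(x) ≠ 1 for every nonzero character χ of T of norm at most R;
2. x lies in no $X^{F'}$ with $q_{F'}\le\eta q_F$.

A generic element is regular, so it lies in a unique maximal torus $T_x$, which is F-stable. Genericity is preserved by algebraic automorphisms of X that normalise S.

**Lemma 4.** *If η is small enough and q is large enough, then every F-stable maximal torus contains a generic element of S. Moreover, generic elements x, y with $\langle T_x,T_y\rangle=X$ generate S.*

*Proof.* We have $|T\cap S|\asymp|T^F|\asymp q_F^l$. If a nonzero character χ has order j on $T^F$, then jχ lies in the image of F−1 on the character lattice. So $j\|\chi\|\ge c(q_F-1)$ for a constant c > 0. Thus only $O(q_F^{l-1})$ elements of $T^F$ fail condition 1.

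The parameter $q_{F'}$ is a power of √p. By Lang–Steinberg, each value gives boundedly many F′ up to X-conjugacy. Each F′ stabilises $q_{F'}^l$ semisimple classes of X, and each class meets T in at most |W| elements. Summing a geometric series shows that $O((\eta q_F)^l)$ elements of T fail condition 2. This proves the first assertion.

For the second, condition 1 shows that x and $T_x$ have the same invariant subspaces in ρ, and likewise for y. So the Larsen–Pink theorem applies to Γ = ⟨x,y⟩. Condition 2 gives $q_{F'}>\eta q_F$. Since $|\Gamma|\asymp q_{F'}^{\dim X}$, the index |S:Γ| is bounded. As S is simple and |S| → ∞, eventually Γ = S. ∎

## 4. Classical groups

We work in the quasisimple group G = SL, SU, Sp or Ω. Its centre lies in every maximal subgroup, so G and S have the same σ and the same ω. Write $V=K^n$ with $K=\mathbb F_{q^u}$, where u = 2 in the unitary case and u = 1 otherwise.

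### 4.1 Standard geometry

The facts in this subsection follow from [H], [KL, §§4.1 and 4.3] and the order formulae.

**Blocks.** In the presence of a form, suppose g fixes no nonzero totally singular subspace and, in the orthogonal case, no 1-space. Then its minimal invariant subspaces are nondegenerate. So V is an orthogonal sum of irreducible *blocks*.

A block of dimension d can be identified with $\mathbb F_{q^{ud}}$, with g acting by multiplication and the form being a trace form. Unitary blocks have odd dimension. Symplectic and orthogonal blocks have even dimension 2a. Orthogonal blocks have minus type, with quadratic form
$$v\mapsto \operatorname{Tr}_{\mathbb F_{q^a}/\mathbb F_q}(v^{q^a+1}).\tag{2}$$
The number of blocks is therefore even in $O^+_{2m}$ and odd in $O^-_{2m}$.

An element has *shape* (n) if it is irreducible. It has shape (d,n−d) if it has two nonisomorphic blocks of these dimensions. In that case the blocks are its only proper nonzero invariant subspaces.

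**Subspaces.** For d ≤ n/2 there are $O(q^{ud(n-d)})$ subspaces of dimension at most d. An I-orbit of nondegenerate d-spaces has size $\asymp q^{ud(n-d)}$.

The number of totally singular k-spaces is $O(q^{k(2n-3k)})$ in the unitary case and $O(q^{k(2n+1-3k)/2})$ in the symplectic and orthogonal cases. Summing over k gives, respectively,
$$O(q^{n^2/3})\qquad\text{and}\qquad O(q^{(2n+1)^2/24}).\tag{3}$$

**Fields.** Call a field K ⊂ E ⊂ End(V) of prime degree r over K *admissible* if it is stable under the adjoint map. In the linear case every such field is admissible.

If x has one of the shapes above, its centraliser in End(V) is K[x]. For shape (n), this algebra contains one field of each prime degree r dividing n. For shape (d,d′), it contains r fields of each prime degree r dividing gcd(d,d′). So x centralises at most n admissible fields. These lie in the following I-orbits.

* In the linear and unitary cases, the orbit $\mathcal E_r$ has stabiliser $GL^\pm_{n/r}(q^r).r$, and $|\mathcal E_r|\asymp q^{n^2(1-1/r)}/r$. In the unitary case r is odd.
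* In the symplectic and orthogonal cases with n = 2m, fields on which the adjoint acts trivially lie in an orbit $\mathcal E_r$. Its stabiliser is $Sp_{n/r}(q^r).r$ or $O^\pm_{n/r}(q^r).r$, and $|\mathcal E_r|\asymp q^{2m^2(1-1/r)}/r$.
* In the same cases, quadratic fields on which the adjoint acts nontrivially lie in an orbit $\mathcal U$ with stabiliser $GU_m(q).2$. Its size is $\asymp q^{m^2+m}$ for Sp and $\asymp q^{m^2-m}$ for O.

On a symplectic or orthogonal block of dimension 2a, the adjoint is $z\mapsto z^{q^a}$. Thus an element with blocks of dimensions $2a_i$ centralises a member of $\mathcal E_2$ if all $a_i$ are even, and a member of $\mathcal U$ if all are odd. An element of shape (2a,2b) with a+b odd centralises no admissible quadratic field.

In particular, $\Lambda\asymp q^{n^2/2}$ or $q^{n^2/2-2}$ in row 2. We have $\Lambda\asymp q^{m^2}$ in rows 4, 7 and 10, $\Lambda\asymp q^{m^2-1}$ in row 8, and $\Lambda\asymp q^{m^2-4}$ in row 9.

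### 4.2 The upper bound

We cover G by (1+o(1))Λ stabilisers of subspaces, fields or quadratic forms. All of these are proper subgroups.

**Rows 1 and 5, and symplectic row 6.** The family of all subspaces is negligible. Every irreducible element centralises a member of $\mathcal E_{r_0}$, $\mathcal E_3$ or $\mathcal U$, respectively.

**Row 3.** Every element preserves one of the $q^{2m}$ quadratic forms polarising to the symplectic form [D].

**Row 11.** Every element has eigenvalue 1, so it fixes one of the Λ one-dimensional subspaces.

In the remaining rows, the totally singular subspaces are negligible by (3), as are the 1-spaces in the orthogonal cases. So we need only cover elements that are sums of blocks.

**Row 2.** Any block gives a decomposition counted by Λ.

**Row 4.** Either some $a_i$ is odd, giving a decomposition counted by Λ, or the element centralises a member of $\mathcal E_2$.

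**Orthogonal row 6, and row 7.** The Λ fields cover the irreducible elements. Any other element has at least three blocks, so it has a block of dimension 2a with a ≤ m/3. There are $O(q^{8m^2/9})$ such subspaces. This is negligible when m is even or m ≥ 11.

For m = 5, 7, 9, use the subspaces with a ≤ 1, 2, 2, respectively. Their numbers have exponents 16, 40, 56, while Λ has exponents 20, 42, 72. The only case left is m = 9 with three blocks of dimension 6, and it is covered by $\mathcal U$.

**Rows 8–10.** Elements with at least four blocks are covered by $O(q^{3m^2/4})$ subspace stabilisers, a negligible number. Consider two blocks, of dimensions 2a and 2b. In row 8 their decomposition is counted by Λ. In rows 9 and 10, the negligible family $\mathcal U$ covers the case where a and b are odd. In row 9 the remaining decompositions are counted by Λ.

It remains to treat row 10 with a and b even. We show that half of $\mathcal E_2$ suffices. Let $I_0$ be the kernel of the Dickson homomorphism $g\mapsto\operatorname{rank}_K(g-1)\bmod2$.

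The stabiliser $O_m^+(q^2).2$ of a field E lies in $I_0$. Indeed, E-linear maps have even K-rank, and the coordinatewise Frobenius g in a hyperbolic E-basis has rank(g−1) = m, which is even. So $\mathcal E_2$ splits into two $I_0$-orbits of size Λ, interchanged by $I\setminus I_0$.

Our element centralises both $\{(z,z)\}$ and $\{(z,z^q)\}$, where z ranges over $\mathbb F_{q^2}$. These fields are interchanged by $g:(v,w)\mapsto(v,w^q)$. This is an isometry by (2), and rank(g−1) = 2b−1 is odd. So the two fields lie in different $I_0$-orbits, and either orbit covers all these elements.

### 4.3 The random element

Table 3 lists the shapes and labels we use. "Decomposition" means the unordered pair of blocks. The last column lists the other decompositions, subspaces and admissible fields that will need attention. There r ≥ 3, except in row 1, where $r>r_0$.

**Table 3.**

| Row | Shape | Labels | Other objects |
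|---|---|---|---|
| 1 | (n) | field in $\mathcal E_{r_0}$ | $\mathcal E_r$ |
| 2 | (d,n−d), d odd | decomposition | $\mathcal E_r$ |
| 3, m ≥ 3 | (2m) and (2⌊m/2⌋,2⌈m/2⌉) | quadratic form | decomposition, all fields |
| 3, m = 2 | (4) | quadratic form; field in $\mathcal E_2$ | none |
| | (2,2) | quadratic form; decomposition | $\mathcal U$ |
| 4 | (2m) | field in $\mathcal E_2$ | $\mathcal E_r$ |
| | (2a,2m−2a), a odd | decomposition | $\mathcal U,\mathcal E_r$ |
| 5 | (6) | field in $\mathcal E_3$; field in $\mathcal U$ | none |
| 6 | (2m) | field in $\mathcal U$ | $\mathcal E_r$ |
| 7 | (2m) | field in $\mathcal E_2$ | $\mathcal E_r$ |
| 8 | (2a,2m−2a) | decomposition | $\mathcal E_r$ |
| 9 | (2a,2m−2a), a even | decomposition; both fields in $\mathcal E_2$ | $\mathcal E_r$ |
| 10 | (m,m) | decomposition; both fields in $\mathcal E_2$ | $\mathcal E_r$ |
| 11 | see below | invariant 1-space | nondegenerate subspaces of dimensions 2 to n−2 |

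In row 3, the invariant quadratic form with the given polarisation is unique, even over $\bar K$. Indeed, two such forms differ by the square of an invariant linear form, and 1 is not an eigenvalue. The form has minus type for one block and plus type for two.

In row 11 we use three shapes:
$$1\perp(2m),\qquad 1\perp(2\lfloor m/2\rfloor,2\lceil m/2\rceil),\qquad J_3\perp(2m-2).$$
Here $J_3$ is a regular unipotent element of $\Omega_3(q)$. Each shape fixes exactly one 1-space, and the three shapes give the three I-orbits of 1-spaces. These elements centralise no proper extension field of K, since their fixed space has dimension one. They have at most eight invariant subspaces. Any degenerate invariant subspace has the invariant 1-space as its radical.

In regime (A), discard the shape involving $J_3$. Singular 1-spaces form a proportion O(1/q) of all 1-spaces. In regime (B), discard the shapes in rows 2, 4, 8 and 9 having a block of dimension less than n/4. These account for $O(q^{3un^2/16})=o(\Lambda)$ decompositions.

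Choose a representative in G of each remaining shape as follows.

**Regime (A).** The Singer tori of the blocks define an F-stable maximal torus. Take a generic element of S in it and lift it to G. Its eigenvalues on V are distinct, so it has the required shape.

**Regime (B).** On each large block take a generator λ of a Singer subgroup of the corresponding group SL, SU, Sp or Ω⁻. Put t = 2(|K|−1), and write $|K|^d=p^h$, where d is the dimension of the block. By Zsigmondy's theorem, the order of $\lambda^t$ is divisible by a primitive prime divisor of $p^h-1$. This prime exceeds h, and $\lambda^t$ generates $\mathbb F_{p^h}$ over $\mathbb F_p$.

If there are two large blocks, choose their generators λ, μ so that $\lambda^t$ and $\mu^t$ are not conjugate over $\mathbb F_p$. This is automatic for different dimensions. For equal dimensions it is possible because, for large n, the group $\langle\lambda^t\rangle$ has order at least $p^{h/4}$ and hence more than h generators.

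The resulting element x has these properties:

* **(a)** $K[x^2]=K[x]$, and $|C_G(x)|\le|K|^n$.
* **(b)** If $K_0$ is a subfield of index two in K, the characteristic polynomial of $x^t$ is not defined over $K_0$.

For (a), both x and x² have minimal polynomial of degree n. For (b), the $K/K_0$-conjugate of the minimal polynomial of $\lambda^t$ is neither that polynomial nor the minimal polynomial of $\mu^t$.

**The distribution.** In either regime, choose a shape with probability proportional to the size of the I-orbit of its first listed label. Let x be a uniformly random I-conjugate of its representative.

### 4.4 Verification of (P1)

Outside row 10, the orbits of first labels are distinct and have total size (1−o(1))Λ. So first labels satisfy (P1). We check the remaining labels.

**Row 3, m = 2.** We have $|\mathcal E_2|=q^2(q^2-1)/2$ and $s_2=q^2(q^2+1)/2$. These equal the numbers of minus and plus forms, respectively. So every label has probability 1/Λ.

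**Row 5.** Here $|\mathcal U|\sim q^{12}/2$, whereas $\Lambda\sim q^{12}/3$.

**Row 9.** Each field has probability $2/|\mathcal E_2|$. The order formulae give $|O_m^+(q^2)|\le2q^{m(m-1)}$ and $|O^-_{2a}(q)|\ge\frac43q^{a(2a-1)}$. With j = m/2−a ≥ 1, it follows that
$$\frac{s_{2a}}{|\mathcal E_2|/2}=\frac{4|O_m^+(q^2)|}{|O^-_{2a}(q)|\,|O^-_{2m-2a}(q)|}\le\frac92q^{-4j^2}.$$
The sum over j ≥ 1 is less than 1. Thus $2/|\mathcal E_2|\le1/\Lambda$.

**Row 10.** Each field has probability $2/|\mathcal E_2|=1/\Lambda$, and each decomposition has probability $1/s_m$. With k = m/2 ≥ 2,
$$\frac{\Lambda}{s_m}=\frac{|O^-_m(q)|^2}{2|O_m^+(q^2)|}=\frac{q^k+1}{q^k-1}\prod_{i=1}^{k-1}\frac{q^{2i}-1}{q^{2i}+1}\le1.$$
The last inequality holds because the factor with i = 1 already offsets the first fraction.

### 4.5 Verification of (P2)

Call x and y *linked* if they share a proper nonzero invariant subspace, centralise a common admissible field, or, in row 3, have the same invariant quadratic form.

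If they are not linked, then ⟨x,y⟩ is absolutely irreducible. Indeed, its centraliser in End(V) is a field by Schur's lemma. This field and all its subfields are stable under the adjoint, so it must equal K.

**Lemma 5.** *The probability that independent x and y are not linked and do not generate G is o(1/Λ).*

*Proof in regime (A).* Suppose x and y are not linked. In the algebraic group SL, Sp or SO, their maximal tori generate a closed connected irreducible subgroup Y of maximal rank. Such a subgroup is the whole group, except for $SO_{2m}<Sp_{2m}$ when p = 2.

To recall why, Y is reductive. The nonzero weights of V all have the same length, so its Weyl group is transitive on them. A reflection subgroup with this property is the whole Weyl group in type A, and contains $W(D_m)$ in the other types. Finally, $D_m<B_m$ is reducible, and $D_m<C_m$ exists only for p = 2.

The exception would give x and y the same quadratic form. So Y is the whole group, and ⟨x,y⟩ = G by Lemma 4.

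*Proof in regime (B).* In row 1 we use Bereczky's theorem [Be]. For large n, it says that every maximal subgroup of $SL_n(q)$, or of $SU_n(q)$ with n odd, containing a Singer subgroup normalises an extension field E of prime degree r dividing n. If x normalises E, then $x^r$ centralises E. The primitive prime divisor above exceeds n, so $K[x^r]=K[x]$ and x centralises E. The same holds for y. Thus every nongenerating pair is linked.

In the other rows, $\Lambda\le|G|^{1/2+o(1)}$. We use Aschbacher's theorem and the orders of the geometric subgroups [KL, Chapter 4]. We also use Liebeck's theorem [Li]: modulo scalars, a nongeometric maximal subgroup has order less than $|K|^{3n}$ or has socle $A_{n+1}$ or $A_{n+2}$. Together these show that a maximal subgroup M has order at most $|G|^{1/3+o(1)}$ unless it is one of the following:

1. a reducible subgroup;
2. the stabiliser of a decomposition into two summands;
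3. the normaliser of a quadratic extension field;
4. a subgroup of a conjugate of $K^*GL_n(K_0)$, where $[K:K_0]=2$;
5. an orthogonal group in row 3.

Suppose x, y ∈ M. In cases 2 and 3, their squares fix both summands or centralise the field. By (a), so do x and y. Case 4 is impossible by (b). So in every case on this list that can occur, x and y are linked.

For any other M, property (a) and conjugation invariance give $\Pr(x\in M)\le|K|^n/|G:M|$. So the probability that some conjugate of M contains both x and y is at most
$$|K|^{2n}/|G:M|\le|G|^{-2/3+o(1)}.$$
There are $O((\log|G|)^3)$ conjugacy classes of maximal subgroups [GLT, Theorem 1.3]. The total probability is therefore o(1/Λ). ∎

**Linked pairs with no common label.** Such a pair shares an object from the last column of Table 3. Each element has O(n) of these objects. By §4.1, each lies in an orbit of size at least $c\Lambda q^\gamma/n$, where c > 0 is absolute and γ is as follows.

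| Row | 1 | 2 | 3, m = 2 | 3, m ≥ 3 | 4 | 6 | 7–10 | 11 |
|---|---|---|---|---|---|---|---|---|
| γ | n | n²/6 | 2 | m²−2m−1 | min(m, m²/3) | m(m−3)/3 | m²/3 | n−3 |

For row 1, note that $r_0r$ divides n, so $n^2(1/r_0-1/r)\ge n$. In every case γ ≥ n/3. By (1), the probability of sharing such an object is
$$O(n^3q^{-n/3}/\Lambda)=o(1/\Lambda)$$
in both regimes.

**Pairs with two common labels.** There are three cases.

* In row 3 with m = 2, the two labels have joint stabiliser $O^-_2(q^2).2$ or $O^-_2(q)\wr S_2$. The orbit of the pair has size $\asymp q^8$, while Λ = q⁴.
* In row 5, the two fields generate K[x]. Its orbit has size $\asymp q^{18}$, while $\Lambda\asymp q^{12}$.
* In rows 9 and 10, with shape (2a,2b), any two labels determine the subalgebra $\mathbb F_{q^2}\times\mathbb F_{q^2}$ of K[x]. Its stabiliser has order at most $8|O^-_a(q^2)||O^-_b(q^2)|$. So its orbit has size at least $cq^{m^2+2ab}$, while $\Lambda=O(q^{m^2})$.

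In each case (1) gives probability o(1/Λ). This proves (P2). Lemma 3 and §4.2 now prove Theorem 1 for classical groups.

## 5. Exceptional groups

### 5.1 Reduction to root systems

Use the notation of §3. A closed connected subgroup Y containing an F-stable maximal torus T is determined by its roots. So T has boundedly many such overgroups. The subgroup Y is F-stable exactly when φ preserves its set of root directions. In that case its $X^F$-class has size
$$(1+o(1))\,\frac{q_F^{\dim X-\dim Y}}{|(N_X(Y)/Y)^F|}.\tag{4}$$
There are boundedly many such classes. If Y ≠ X, then Y ∩ S is proper in S for large q.

If φ fixes a nonzero vector v, the roots α with (α,v) ≥ 0 define a proper F-stable parabolic subgroup containing T. If φ fixes no nonzero vector, every connected F-stable overgroup of T is reductive. Otherwise the sum of the unit root vectors of its unipotent radical would be a nonzero fixed vector.

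Table 4 specifies a family 𝒴 of F-stable connected subgroups of a common dimension δ. It consists of one or two $X^F$-classes. For each class we specify a class of *test tori*, usually by the characteristic polynomial of φ. Here $\Phi_k$ is the k-th cyclotomic polynomial. The last column gives the denominator in (4), so |𝒴| ∼ Λ.

**Table 4.**

| Type | 𝒴 | Test tori | δ | Denominator |
|---|---|---|---|---|
| ${}^2B_2$ | test tori | φ of order 8 (two classes) | 2 | 4 |
| ${}^2G_2$ | test tori | φ of order 12 (two classes) | 2 | 6 |
| ${}^2F_4$ | test tori | φ of order 24 (two classes) | 4 | 12 |
| ${}^3D_4$ | test tori | $\Phi_{12}$ | 4 | 4 |
| $G_2$ | long $A_2$; long ${}^2A_2$ | $\Phi_3$; $\Phi_6$ | 8 | 2 |
| $F_4$ | long ${}^3D_4$ | $\Phi_{12}$ | 28 | 3 |
| $E_6$ | $A_2(q^3)$ | $\Phi_9$ | 24 | 3 |
| ${}^2E_6$ | ${}^2A_2(q^3)$ | $\Phi_{18}$ | 24 | 3 |
| $E_7$ | ${}^2A_7$ | $\Phi_2\Phi_{14}$ | 63 | 2 |
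| $E_8$ | test tori | $\Phi_{15}$; $\Phi_{30}$ | 8 | 30 |

In every type, the maximal proper F-stable parabolic subgroups have dimension greater than δ.

**Lemma 6.**

1. *Every F-stable maximal torus lies in a member of 𝒴, or in a proper connected F-stable subgroup of dimension greater than δ.*
2. *A test torus T lies in exactly one member Y of 𝒴. Its other proper connected F-stable overgroups have dimension less than δ, with one exception. For $G_2$ with p = 3 and $F_4$ with p = 2, there is also the short-root subgroup $\tilde Y$ of the same type as Y, and $(Y\cap\tilde Y)^\circ=T$.*

*Proof of Theorem 1, assuming Lemma 6.* By the Borel–Tits theorem, every nonsemisimple element of S lies in a proper F-stable parabolic subgroup. Every semisimple element lies in an F-stable maximal torus. By part 1 and (4), S is covered by its intersections with the members of 𝒴 and a negligible family. Thus σ(S) ≤ (1+o(1))Λ.

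For the lower bound, choose a class in 𝒴 with probability proportional to its size. Let x be a random $X^F$-conjugate of a generic element in the corresponding test torus. Label x by Y, and also by $\tilde Y$ when it exists. The classes of Y and $\tilde Y$ have asymptotically equal sizes by (4), so (P1) holds.

By Lemmas 4 and 6, the tori of a bad pair lie in a common connected F-stable subgroup of dimension less than δ. By (1) and (4), this has probability $O(1/(q_F\Lambda))$. Thus (P2) holds, and Lemma 3 finishes the proof. ∎

### 5.2 Proof of Lemma 6

We use Carter's classification of Weyl group classes [C1]. In type E, classes without eigenvalue 1 are determined by their characteristic polynomials. No test torus has eigenvalue 1, so part 2 concerns only φ-stable root subsystems.

If φ has irreducible characteristic polynomial $\Phi_k$, then ⟨φ⟩ acts freely on the roots. A nonempty stable subsystem then has full rank, its components are permuted transitively, and its number of roots is divisible by k.

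**Types ${}^2B_2$ and ${}^2G_2$.** Here φ is a reflection, or a rotation through an odd multiple of π/4 or π/6, respectively. Reflections give parabolic subgroups. The rotations through ±π/2 in ${}^2G_2$ stabilise a subsystem $A_1\tilde A_1$. The other rotations give the test tori, and are transitive on root directions.

**Type ${}^3D_4$.** The only proper full-rank subsystem of $D_4$ is $4A_1$, with eight roots. So an automorphism with polynomial $\Phi_{12}$ stabilises no proper nonempty subsystem. The other six classes of tori have orders $(q^3\pm1)(q\pm1)$ and $(q^2\pm q+1)^2$. They lie in maximal-rank subgroups with root system $4A_1$ or $A_2$ [DM].

**Type $G_2$.** Every F-stable maximal torus lies in its long-root subgroup $A_2$, which belongs to 𝒴. The only proper nonempty subsystems stable under a rotation of order 3 or 6 are the long roots and the short roots. The short roots define a subgroup only for p = 3. Both subgroups are untwisted for order 3 and twisted for order 6.

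**Type $F_4$.** The long roots form a subsystem $D_4$. The quotient $W/W(D_4)\cong S_3$ permutes the three subsystems $B_4$ containing it. Either φ stabilises a $B_4$, giving dimension 36, or it induces triality and T lies in a member of 𝒴.

For polynomial $\Phi_{12}$, apply the ${}^3D_4$ argument to the long and short roots separately. The only proper nonempty stable subsystems are the long and short $D_4$, and φ induces triality on both. The short one defines a subgroup only for p = 2.

**Type ${}^2F_4$.** For a test torus, φ² has polynomial $\Phi_{12}$, and φ interchanges long and short root directions. By the previous case there is no proper nonempty stable subsystem. The other nine classes of tori [Sh] have orders
$$(q\pm1)^2,\quad q^2\pm1,\quad(q-1)(q\pm\sqrt{2q}+1),\quad(q\pm\sqrt{2q}+1)^2,\quad q^2-q+1.$$
They occur in the maximal-rank subgroups of types ${}^2B_2(q)^2$, $B_2(q)$ and ${}^2A_2(q)$ [LSS, Table 5.1].

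**Types $E_6$ and ${}^2E_6$.** Write φ = ±w with w ∈ W. Then φ and w stabilise the same subsystems. If w has eigenvalue 1, it lies in a maximal parabolic subgroup of W. It therefore stabilises a subsystem $D_5$, $A_4A_1$ or $A_5A_1$.

The remaining classes are $A_5A_1$ and those with polynomials $\Phi_3^3$, $\Phi_3\Phi_6^2$, $\Phi_3\Phi_{12}$ and $\Phi_9$. The first three of these polynomials occur for tori of ${}^3D_4(q)\times(q^2+q+1)$, so those classes stabilise a $D_4$. All the subsystems just listed have more than 18 roots, giving dimension greater than 24.

For $\Phi_9$, a proper nonempty stable subsystem must be $3A_2$. There are 40 of these. Each has stabiliser $S_3\wr S_3$, which contains 144 elements of order 9. The elements of order 9 in W form one class, of size 5760. So w stabilises exactly 40·144/5760 = 1 such subsystem. It permutes the three components cyclically, giving a member of 𝒴.

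**Type $E_7$.** For part 1 we may assume that φ has no eigenvalue 1. Since the rank is odd, −φ ∈ W has eigenvalue 1 and lies in a maximal parabolic subgroup of W. Every maximal parabolic subsystem lies in $E_6$, $D_6A_1$ or $A_7$. Indeed, those with an $A_1$ component lie in $D_6A_1$, and $A_6$ and $A_4A_2$ lie in $A_7$. The subsystems $E_6$ and $D_6A_1$ give dimension greater than 63. In the last case $\phi\in-W(A_7)$, giving a member of 𝒴.

For a test torus, −φ has order 7. The proper subsystems with at least 56 roots are $E_6$, $D_6$, $D_6A_1$ and $A_7$. The first three have stabilisers of order prime to 7. There are 36 subsystems $A_7$. Each has stabiliser $2\times S_8$, which contains 5760 elements of order 7. The elements of order 7 in W form one class, of size 207360 = 36·5760. So exactly one $A_7$ is stable.

**Type $E_8$.** The proper full-rank subsystems with isomorphic components are $A_8$, $D_8$, $2A_4$, $2D_4$, $4A_2$ and $8A_1$. They have 72, 112, 40, 48, 24 and 16 roots. None of these numbers is divisible by 15, which proves part 2.

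Part 1 is clear if φ or −φ lies in a proper reflection subgroup. By [C1], the classes lying in no proper reflection subgroup have polynomials
$$\Phi_{30},\ \Phi_{15},\ \Phi_{24},\ \Phi_{20},\ \Phi_{12}^2,\ \Phi_{18}\Phi_6,\ \Phi_{10}^2,\ \Phi_{12}\Phi_6^2,\ \Phi_6^4.$$
Only the first five remain in this list when φ is replaced by −φ. The first two give the test tori. The next three occur in the maximal-rank subgroups of types ${}^2A_2(q^4)$, ${}^2A_4(q^2)$ and ${}^2A_2(q^2)^2$, respectively [LSS, Table 5.1].

This proves Lemma 6 and completes the proof of Theorem 1. ∎
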